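\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\hull}{\mathscr{H}(\mathcal{C})}
\newcommand{\lpc}{\mathbf{lpc_0}}
\newcommand{\tXh}{\widetilde{X}_{H}}
\newcommand{\ui}{[0,1]}
\newcommand{\pix}{\pi_1(X,x_0)}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbh}{\mathbb{H}}

\title{Generalized coverings beyond first countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazas proved that over a first countable space the most general covering theory based on unique lifting, that of $\Delta$-coverings, coincides with the locally path-connected theory of Fischer and Zastrow. He left open whether the two theories realize the same subgroups of the fundamental group over every $\Delta$-generated space. We show that they do not, and we find the range of his theorem. It holds for all \emph{path-Fr\'echet} spaces, and these form the largest class, closed under subspaces and under products with metrizable spaces, on which it holds.

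We give three $\Delta$-generated Hausdorff counterexamples: (1) a compact Fr\'echet space of weight $\aleph_1$; (2) for any group $G$, a space with fundamental group $G$ over which the first theory realizes every subgroup and the second realizes only $G$; (3) a compact space that has a universal covering in the first theory but not in the second. We also describe the topology of the coverings for every coreflective category, and characterize the $\Delta$-covering subgroups for every Hausdorff space.
\end{abstract}
\maketitle

\section{Introduction}

If $X$ is path-connected, locally path-connected and semilocally simply connected, every subgroup of $\pix$ belongs to a covering space of $X$ \cite{Spanier}. Without the local hypotheses many subgroups lose their coverings. One can try to recover them by keeping the lifting properties of a covering map and giving up local triviality. Fischer and Zastrow \cite{FZ} did this among locally path-connected spaces, and related definitions appear in \cite{BDLM,Dydak}.

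Brazas \cite{Br} placed these approaches in one framework. Each coreflective category of path-connected spaces containing the disk has its own coverings, which embed in the category of $\pix$-sets by monodromy. The category $\lpc$ of locally path-connected spaces gives the coverings of Fischer and Zastrow. The category of $\Delta$-generated spaces gives the $\Delta$-coverings, which realize every subgroup that any of the theories realizes. Brazas identified the topology of the coverings for $\lpc$ and for the hull $\mathbf{Fan}$ of the contractible spaces. He also proved the following comparison theorem \cite[\S5]{Br}: \emph{over a first countable space, the $\Delta$-coverings and the $\lpc$-coverings are the same maps.}

Later work has concentrated on which subgroups are realized. Brazas and Fischer \cite{BF} characterized the $\lpc$-covering subgroups for metrizable spaces by means of a test space; see also \cite{BrDense}. Brazas and Mitra \cite{BM} characterized the subgroups realized by maps with continuous path lifting over Hausdorff spaces. To our knowledge the comparison theorem has not been extended, and the second question below, which is raised in \cite[\S5]{Br}, has remained open.

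\begin{enumerate}
\item[] \textbf{Range Question:} What is the right hypothesis for the comparison theorem?
\item[] \textbf{Separation Question:} Can a $\Delta$-generated space have a $\Delta$-covering subgroup that is not an $\lpc$-covering subgroup?
\end{enumerate}

In Section 2, we describe the topology of the coverings for an arbitrary coreflective category. This step is formal. In Section 3, we characterize the $\Delta$-covering subgroups of any Hausdorff space in terms of sequences of small paths. The resulting criterion produces $\Delta$-coverings where the whisker topology does not.

Sections 4 and 5 answer the Range Question. Call $X$ \emph{path-Fr\'echet} if each path space $P(X,x)$ has the Fr\'echet property at the constant path. Our main result, Theorem \ref{main}, says that $X$ is path-Fr\'echet if and only if the comparison theorem holds for all path-connected subspaces of products of $X$ with metrizable spaces. For Hausdorff $X$, it suffices to test the spaces obtained from $X$ by attaching a shrinking family of circles, and these are $\Delta$-generated when $X$ is. The path-Fr\'echet spaces include the first countable spaces and all Corson compacta.

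In Section 6, we give three examples, each of which answers the Separation Question affirmatively. The first (Theorem \ref{aronszajn}) shows that countable character cannot be relaxed to character $\aleph_1$, even for compact Fr\'echet spaces. The second (Theorem \ref{groups}) shows that the two theories can differ as much as possible, for any prescribed fundamental group. The third (Theorem \ref{compact}) is compact and has a universal $\Delta$-covering but no universal $\lpc$-covering. No set-theoretic assumptions beyond ZFC are used. In Section 7, we show that no smaller coreflective category can replace $\lpc$, and that no set of test spaces in the sense of \cite{BF} characterizes $\lpc$-covering subgroups for all spaces.

\section{Covering theories and standard lifts}

\subsection{Notation and background}

Base spaces are non-empty and path-connected, and satisfy no separation axiom unless one is stated. We write $\alpha\cdot\beta$ for concatenation of paths and $\alpha^-$ for reversal. If $N$ is a normal subgroup of $\pix$, a loop at any point is \emph{in $N$} if its class lies in $N$ after a change of basepoint.

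Let $\mcc$ be a class of non-empty path-connected spaces containing the disk $D^2$. A subset of $X$ is \emph{$\mcc$-open} if its preimage under every map from a member of $\mcc$ is open. Let $c(X)$ be $X$ with the topology of $\mcc$-open sets. The \emph{coreflective hull} $\hull$ consists of the path-connected spaces with $c(X)=X$. When $\mcc=\{D^2\}$ we use the prefix $\Delta$, and the members of the hull are called \emph{$\Delta$-generated}. Since $D^2$ and $\ui$ are quotients of each other, $\Delta$-openness can be tested with paths. The class $\lpc$ of path-connected, locally path-connected spaces is its own hull and contains the $\Delta$-generated spaces.

A map $p:E\to X$ with $E$ non-empty and path-connected is a \emph{weak $\mcc$-covering} if every map $f:(Y,y)\to(X,p(e))$ with $Y\in\mcc$ and $f_*\pi_1(Y,y)\subseteq p_*\pi_1(E,e)$ has a unique lift $(Y,y)\to(E,e)$. It is an \emph{$\hull$-covering} if it is a weak $\hull$-covering and $E\in\hull$. In that case $p_*\pi_1(E,e)$ is an \emph{$\hull$-covering subgroup}, and $p$ is \emph{universal} if this subgroup is trivial.

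\begin{lemma}[{\cite[\S2]{Br}}]\label{facts}
\begin{enumerate}
\item A composition of $\hull$-coverings is an $\hull$-covering. The identity $c(X)\to X$ is one, and it induces an isomorphism on $\pi_1$.
\item If $p:E\to X$ is a weak $\mcc$-covering, then $p:c(E)\to X$ is an $\hull$-covering.
\item Intersections of $\hull$-covering subgroups, and their preimages under homomorphisms induced by based maps, are $\hull$-covering subgroups.
\end{enumerate}
\end{lemma}

In particular, if $f$ maps $X$ to a CW complex, the preimage of any subgroup under $f_*$ is both a $\Delta$-covering subgroup and an $\lpc$-covering subgroup.

Fix $H\leq\pix$. Let $\tXh$ be the set of classes $[\alpha]_H$ of paths starting at $x_0$, where $[\alpha]_H=[\beta]_H$ if $\alpha(1)=\beta(1)$ and $[\alpha\cdot\beta^-]\in H$. Let $p_H[\alpha]_H=\alpha(1)$, and take the class of the constant path as basepoint. For $e=[\alpha]_H$ and a path $\epsilon$ starting at $p_H(e)$, put
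\[
e\cdot\epsilon=[\alpha\cdot\epsilon]_H,\qquad H^e=[\alpha^-]H[\alpha].
\]
Suppose $Y$ is path-connected and $f:(Y,y)\to(X,p_H(e))$ satisfies $f_*\pi_1(Y,y)\subseteq H^e$. The \emph{standard lift} of $f$ at $e$ is the function $z\mapsto e\cdot(f\circ\tau)$, where $\tau$ is any path from $y$ to $z$. A set $V\subseteq\tXh$ is open in the \emph{whisker topology} if for each $e\in V$ there is a neighborhood $U$ of $p_H(e)$ such that $e\cdot\epsilon\in V$ for all paths $\epsilon$ in $U$ starting at $p_H(e)$.

\begin{lemma}[{\cite[Lemma 2.4]{FZ}, \cite[Theorem 5.11]{Br}}]\label{whisker}
Give $\tXh$ the whisker topology. Standard lifts of maps from members of $\lpc$ are continuous. The subgroup $H$ is an $\lpc$-covering subgroup if and only if $p_H$ has the unique path lifting property.
\end{lemma}

\begin{corollary}\label{obstruction}
Let $g\notin H$. If every neighborhood of $x_0$ contains a loop at $x_0$ with class in $Hg$, then $H$ is not an $\lpc$-covering subgroup.
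\end{corollary}

\begin{proof}
The point $Hg$ of the fiber over $x_0$ lies in every whisker neighborhood of the point $H$. So the function equal to $H$ at $0$ and to $Hg$ on $(0,1]$ is a non-constant lift of the constant path.
\end{proof}

\subsection{The topology of a covering}

Let $\tXh^{\mcc}$ denote $\tXh$ with the final topology for all standard lifts of maps from members of $\mcc$. The next theorem extends the descriptions of $\lpc$- and $\mathbf{Fan}$-coverings in \cite{Br} to every category.

\begin{theorem}\label{structure}
Every based $\hull$-covering with subgroup $H$ is isomorphic over $X$ to $p_H:\tXh^{\mcc}\to X$. For any $H\leq\pix$, the following are equivalent:
\begin{enumerate}
\item $H$ is an $\hull$-covering subgroup,
\item $p_H:\tXh^{\mcc}\to X$ is an $\hull$-covering,
\item $p_H:\tXh^{\mcc}\to X$ has the unique path lifting property,
\item $(p_H)_*\pi_1(\tXh^{\mcc})=H$.
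\end{enumerate}
\end{theorem}

\begin{proof}
Standard lifts of paths are continuous because $\ui$ is a retract of $D^2$. Hence $\tXh^{\mcc}$ is path-connected. It belongs to $\hull$, and $p_H$ is continuous, by the definition of a final topology.

Let $p:E\to X$ be a based $\hull$-covering with subgroup $H$. Path lifting gives a bijection $h:E\to\tXh$, with $h(\gamma(1))=[p\circ\gamma]_H$ for paths $\gamma$ starting at the basepoint. If $Y\in\mcc$ and $k:Y\to E$ is a map, then $h\circ k$ is a standard lift of $p\circ k$. By the lifting property, every standard lift from $Y$ arises in this way. Both spaces carry the final topology for these maps, so $h$ is a homeomorphism. This proves the first statement and (1) $\Rightarrow$ (2). The implication (2) $\Rightarrow$ (3) is clear.

If (3) holds, every path is a standard lift, so $(p_H)_*\pi_1(\tXh^{\mcc},e)=H^e$ for every $e$. Thus (4) holds and $p_H$ is a weak $\mcc$-covering. Lemma \ref{facts}(2) gives (1).

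Assume (4). Let $\beta$ be a path from the basepoint to $[\gamma]_H$, with projection $\alpha$. Following $\beta$ by the reversed standard lift of $\gamma$ gives a loop. Hence $[\alpha\cdot\gamma^-]\in H$ and $\beta(1)=[\alpha]_H$. Any path can be prefixed by a standard lift so as to start at the basepoint. Applying the preceding argument to initial segments shows that every path is a standard lift, which is (3).
\end{proof}

\section{Lifting along null sequences: $\Delta$-coverings}

A sequence of maps into $X$ \emph{converges to the point} $x$ if each neighborhood of $x$ contains all but finitely many of their images. A \emph{null sequence at $x$} is a sequence of paths that start at $x$ and converge to $x$. We say that $e_n$ \emph{converges strongly} to $e$ in $\tXh$ if $e_n=e\cdot\epsilon_n$ for some null sequence $(\epsilon_n)$ at $p_H(e)$.

\begin{lemma}\label{open}
A set $V$ is open in $\tXh^{\Delta}$ if and only if every sequence converging strongly to a point of $V$ is eventually in $V$. In particular, $V\subseteq X$ is $\Delta$-open if and only if every null sequence at a point of $V$ eventually has its endpoints in $V$.
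\end{lemma}

\begin{proof}
The topology of $\tXh^\Delta$ is final for the standard lifts of paths. If $\sigma$ is such a lift and $t_n\to t$, then $\sigma(t_n)$ converges strongly to $\sigma(t)$. So the condition implies that $V$ is open.

Conversely, let $(\epsilon_n)$ be null at $p_H(e)$. The infinite concatenation $\epsilon_1\cdot\epsilon_1^-\cdot\epsilon_2\cdot\epsilon_2^-\cdots$ factors through a shrinking wedge of arcs, so it is null-homotopic. Its standard lift at $e$ therefore ends at $e$, and it visits the points $e\cdot\epsilon_n$ at times tending to $1$. Hence $e\cdot\epsilon_n\to e$. For the last statement take $H=\pix$.
\end{proof}

\begin{definition}
A function $\beta:\ui\to\tXh$ is a \emph{sequential lift} if, whenever $t_n\to t$, some subsequence of $\beta(t_n)$ converges strongly to $\beta(t)$. Then $p_H\circ\beta$ is a path, and we call $\beta$ \emph{standard} if it is a standard lift of this path.
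\end{definition}

\begin{theorem}\label{existence}
Let $X$ be Hausdorff. Then $H$ is a $\Delta$-covering subgroup if and only if every sequential lift $\ui\to\tXh$ is standard.
\end{theorem}

\begin{proof}
Sequential lifts are continuous in $\tXh^\Delta$ by Lemma \ref{open}. So the condition is necessary by Theorem \ref{structure}.

Assume the condition. We first show that strong limits are unique. Suppose $e\cdot\epsilon_n=e'\cdot\epsilon_n'$ for null sequences $(\epsilon_n)$ and $(\epsilon_n')$. Since $X$ is Hausdorff, $p_H(e)=p_H(e')$. Then $e'=e\cdot(\epsilon_n\cdot(\epsilon_n')^-)$, so the constant sequence $e'$ converges strongly to $e$. The function equal to $e$ at $0$ and to $e'$ on $(0,1]$ is thus a sequential lift of a constant path. Hence $e=e'$.

Next we show that if $e_n\to e$ in $\tXh^\Delta$, then a subsequence converges strongly to $e$. The argument is that of Kisy\'nski \cite{Kis}. Suppose not; we may assume $e_n\neq e$ for all $n$. If some subsequence converges strongly to a point $e'$, let $F$ consist of that subsequence and $e'$. Otherwise let $F=\{e_n\mid n\in\bbn\}$. Any sequence in $F$ has a subsequence that is constant or is a subsequence of the one defining $F$. By uniqueness of strong limits, $F$ contains the strong limits of its sequences, so $F$ is closed by Lemma \ref{open}. But $F$ omits $e$ and contains $e_n$ for infinitely many $n$, a contradiction.

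Thus every path in $\tXh^\Delta$ is a sequential lift, and hence is standard. Apply Theorem \ref{structure}.
\end{proof}

\begin{corollary}\label{criterion}
Let $X$ be Hausdorff, and let $N\leq K$ be normal subgroups of $\pix$ with $K$ a $\Delta$-covering subgroup. Suppose that every null sequence of loops in $K$, at any point, is eventually in $N$. Then every $H$ with $N\leq H\leq K$ is a $\Delta$-covering subgroup.
\end{corollary}

\begin{proof}
Let $\beta:\ui\to\tXh$ be a sequential lift of $\gamma$. Its image in $\widetilde{X}_K$ is a sequential lift, hence standard. Let $t_n\to t$, and let $\gamma_n$ be the part of $\gamma$ from $t$ to $t_n$. After passing to a subsequence, $\beta(t_n)=\beta(t)\cdot\epsilon_n$ with $(\epsilon_n)$ null. The loops $\epsilon_n\cdot\gamma_n^-$ form a null sequence, and they are in $K$ because the image of $\beta$ in $\widetilde X_K$ is standard. So they are eventually in $N$, which gives $\beta(t_n)=\beta(t)\cdot\gamma_n$ for large $n$.

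It follows that $\beta$ agrees with a standard lift of $\gamma$ near each $t$. Two standard lifts of $\gamma$ that agree at one time are equal, so $\beta$ is standard.
\end{proof}

\section{A wider comparison theorem: path-Fr\'echet spaces}

\begin{definition}
A family $\mca$ of paths starting at $x$ \emph{accumulates at $x$} if every neighborhood of $x$ contains the image of a member of $\mca$. A space is \emph{path-Fr\'echet} if every family of paths that accumulates at a point contains a null sequence at that point. Repetitions in the sequence are allowed.
\end{definition}

First countable spaces are path-Fr\'echet, and so are subspaces of path-Fr\'echet spaces. The definition isolates what the arc-hedgehog argument of \cite[\S5]{Br} needs.

\begin{theorem}\label{positive}
Let $X$ be path-Fr\'echet. For every $\mcc\subseteq\lpc$ containing $D^2$ and every $H$, the topology of $\tXh^{\mcc}$ is the whisker topology. Consequently, the $\Delta$-coverings, the $\hull$-coverings and the $\lpc$-coverings over $X$ are the same maps.
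\end{theorem}

\begin{proof}
Whisker-open sets are open in $\tXh^\mcc$ by Lemma \ref{whisker}, and open sets of $\tXh^\mcc$ are open in $\tXh^\Delta$. Let $V$ be open in $\tXh^\Delta$ and let $e\in V$. By Lemma \ref{open}, the family of paths $\epsilon$ with $e\cdot\epsilon\notin V$ contains no null sequence. So it does not accumulate at $p_H(e)$, which shows that $V$ is whisker-open. The last statement follows from Theorem \ref{structure}.
\end{proof}

The next lemma adapts a standard argument for spaces that are Fr\'echet--Urysohn for finite sets; see \cite{GS}.

\begin{lemma}\label{diagonal}
If $X$ is path-Fr\'echet and each of the families $\mca_1,\mca_2,\dots$ accumulates at $x$, then there is a null sequence $(a_k)$ with $a_k\in\mca_k$.
\end{lemma}

\begin{proof}
Call a path starting at $x$ \emph{trivially small} if it lies in every neighborhood of $x$. If the other paths do not accumulate at $x$, each $\mca_k$ has a trivially small member and we are done. Otherwise there is a null sequence $(b_n)$ of paths that are not trivially small. Let $\mathcal{B}_n$ be the family of loops
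\[
b_n\cdot b_n^-\cdot a_1\cdot a_1^-\cdots a_n\cdot a_n^-,\qquad a_i\in\mca_i .
\]
The union of the $\mathcal B_n$ accumulates at $x$, so it contains a null sequence $\beta_k\in\mathcal{B}_{n_k}$. No value of $n_k$ occurs infinitely often, since no $b_n$ is trivially small. We may therefore assume $n_k\geq k$. Take $a_k$ to be the factor of $\beta_k$ that belongs to $\mca_k$.
\end{proof}

A \emph{$\Sigma$-product} of spaces $M_i$, $i\in I$, is the subspace of $\prod_i M_i$ whose points differ from a fixed point $o$ in only countably many coordinates. The following proof is modeled on Noble's proof that $\Sigma$-products of first countable spaces are Fr\'echet \cite{Noble}.

\begin{lemma}\label{product}
If $X$ is path-Fr\'echet and $M$ is a $\Sigma$-product of metric spaces, then $X\times M$ is path-Fr\'echet.
\end{lemma}

\begin{proof}
A path in $M$ differs from $o$ in only countably many coordinates, since each coordinate is determined at rational times. Call this set of coordinates its support. Let $\mca$ accumulate at $(x,m)$. For finite $F\subseteq I$ and $k\in\bbn$, consider the members of $\mca$ whose coordinates in $F$ stay within $1/k$ of those of $m$. Their $X$-components accumulate at $x$. So there is a countable subfamily $\mca(F,k)$ whose $X$-components still accumulate at $x$.

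By closing off in countably many steps, choose a countable $I_0\subseteq I$ that contains the support of the $M$-component of every member of $\mca(F,k)$, for all finite $F\subseteq I_0$ and all $k$. Write $I_0$ as an increasing union of finite sets $F_k$. Lemma \ref{diagonal} gives $a_k\in\mca(F_k,k)$ whose $X$-components are null. The coordinates of $a_k$ in $I_0$ converge uniformly to those of $m$, and the other $M$-coordinates are constant. So $(a_k)$ is null.
\end{proof}

\begin{example}
Taking $X$ to be a point, we see that the comparison theorem holds for every path-connected subspace of a $\Sigma$-product of metric spaces. This includes the path-connected Corson compacta, and hence the path-connected weakly compact subsets of Banach spaces. Such spaces need not be first countable.
\end{example}

\section{The converse: attaching circles}

We give two ways to turn a family of paths into an obstruction. The first needs no separation axiom. The second preserves compactness and $\Delta$-generation.

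\subsection{Bouquets}

Let $\mca$ be a family of paths starting at $x\in X$. For $a\in\mca$, let $\hat a$ be the loop that follows $a$ on $[0,1/3]$, rests on $[1/3,2/3]$, and returns along $a^-$. Let $M$ be the complex Hilbert space with orthonormal basis $u_{a,n}$, where $a\in\mca$ and $n\geq1$. Let $B(\mca)\subseteq X\times M$ be the union of the loops
\[
\lambda_{a,n}(t)=\Bigl(\hat a(t),\ \tfrac1n(e^{2\pi i t}-1)u_{a,n}\Bigr),
\]
which are based at $b=(x,0)$. The projection to $M$ is injective, so $B(\mca)$ is Hausdorff. Each $\lambda_{a,n}((0,1))$ is an open set homeomorphic to an interval.

Let $D$ be the union of the middle thirds $\lambda_{a,n}([1/3,2/3])$. Then $D\cup\{b\}$ is closed. Let $\rho:B(\mca)\to S^1$ be the function that wraps each middle third once around $S^1$ and equals $1$ off $D$.

\begin{lemma}\label{bouquet}
Suppose $\mca$ accumulates at $x$ and $B(\mca)\setminus D$ is $\mcc$-open. Then $\rho$ is continuous on $c(B(\mca))$, and the classes of loops $\gamma$ for which $\rho\circ\gamma$ has even degree form a subgroup $H\leq\pi_1(B(\mca),b)$ of index two. It is not an $\lpc$-covering subgroup. If $\mcc\subseteq\lpc$, it is an $\hull$-covering subgroup.
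\end{lemma}

\begin{proof}
The function $\rho$ is continuous on the open set $B(\mca)\setminus\{b\}$ and constant on the $\mcc$-open set $B(\mca)\setminus D$. These sets cover $B(\mca)$, so $\rho$ is continuous on $c(B(\mca))$. Each $\lambda_{a,n}$ has degree one, and each neighborhood of $b$ contains some $\lambda_{a,n}$. So Corollary \ref{obstruction} applies. If $\mcc\subseteq\lpc$, the double cover of $S^1$ is an $\hull$-covering, and the last claim follows from Lemma \ref{facts}(1),(3).
\end{proof}

\subsection{Circle extensions}

For a set $J$, let $\bbh_J\subseteq(S^1)^J$ be the set of points with at most one coordinate different from $1$. It is a compact union of circles $C_j$, and it lies in a $\Sigma$-product of circles. Given points $x_j\in X$, $j\in J$, we call
\[
Y=\bigl(X\times\{1\}\bigr)\cup\bigcup_{j\in J}\bigl(\{x_j\}\times C_j\bigr)\subseteq X\times\bbh_J
\]
a \emph{circle extension} of $X$. We regard $X$ and the $C_j$ as subsets of $Y$. If $X$ is Hausdorff, then $Y$ is closed in $X\times\bbh_J$. For countable $J$ this is a case of the shrinking adjunction spaces of \cite{BrSeq}.

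\begin{lemma}\label{extension}
Let $Y$ be a circle extension of a Hausdorff space $X$. If $X$ is compact, $\Delta$-generated, or Fr\'echet, then so is $Y$.
\end{lemma}

\begin{proof}
Compactness is clear. Suppose $X$ is $\Delta$-generated and $V\subseteq Y$ is $\Delta$-open. Then $V$ meets $X$ and each $C_j$ in a relatively open set. It remains to show that $V$ is a neighborhood of each $x\in V\cap X$.

Let $J'=\{j\mid x_j\in V,\ C_j\not\subseteq V\}$. No null sequence in $X$ at a point of $V$ can end at points $x_{j_n}$ with distinct $j_n\in J'$. Indeed, prolonging its paths along $C_{j_n}$ would give a null sequence in $Y$ ending outside $V$. Using constant paths, we see that only finitely many $j\in J'$ have $x_j=x$. By Lemma \ref{open}, we also see that
\[
U=(V\cap X)\setminus\{x_j\mid j\in J',\ x_j\neq x\}
\]
is $\Delta$-open in $X$, and hence open. Choose a neighborhood $O$ of $1$ in $\bbh_J$ such that $\{x\}\times(O\cap C_j)\subseteq V$ for the finitely many $j\in J'$ with $x_j=x$. Then $(U\times O)\cap Y\subseteq V$.

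Suppose $X$ is Fr\'echet and $y\in\overline{A}$, where $A\subseteq Y$. A sequence in $A$ converges to $y$ if $y\notin X$, or if $y$ is in the closure of $A\cap X$ or of some $A\cap C_j$, or if $A$ meets infinitely many circles attached at $y$. In the remaining case, $y$ is in the closure of the set of points $x_j\neq y$ whose circles meet $A$. Choose distinct such points converging to $y$, and a point of $A$ on each of the corresponding circles.
\end{proof}

\begin{lemma}\label{tufts}
Let $X$ be Hausdorff, and let $\mca$ accumulate at $x$ and contain no null sequence. Let $J=\mca\times(\mathbb{Q}\cap\ui)$, and let $Y$ be the circle extension with $x_{a,q}=a(q)$. Then $\pi_1(Y,x)$ has a normal $\Delta$-covering subgroup that is not an $\lpc$-covering subgroup.
\end{lemma}

\begin{proof}
Let $z_j:Y\to S^1$ be the $j$-th coordinate and $w_j:\pi_1(Y,x)\to\bbz$ the induced homomorphism. Define normal subgroups $N\leq H\leq K$ by
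\begin{align*}
K&=\{g\mid w_{a,q}(g)=w_{a,0}(g)\text{ for all }a,q\},\\
H&=\Bigl\{g\in K\Bigm| w_{a,0}(g)=0\text{ for all but finitely many }a,\text{ and }\textstyle\sum_a w_{a,0}(g)=0\Bigr\},\\
N&=\{g\mid w_j(g)=0\text{ for all }j\}.
\end{align*}
The group $K$ is the intersection of the kernels induced by the maps $z_{a,q}/z_{a,0}:Y\to S^1$, so it is a $\Delta$-covering subgroup.

Suppose $(\delta_n)$ is a null sequence of loops in $K$, none of which is in $N$. For each $n$ there is $a_n\in\mca$ such that $\delta_n$ winds around every circle $C_{a_n,q}$. The projection of $\delta_n$ to $X$ has closed image containing $a_n(q)$ for all rational $q$. So this image contains the image of $a_n$, and in particular contains $x$. The projections converge to a point, which must therefore be $x$. Thus $(a_n)$ is null, a contradiction. By Corollary \ref{criterion}, $H$ is a $\Delta$-covering subgroup.

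Choose a non-decreasing surjection $\phi:\ui\to\ui$ such that $\phi^{-1}(q)$ is a non-degenerate interval for each rational $q$. For $a\in\mca$, consider the path in $Y$ with $X$-coordinate $a\circ\phi$ whose $(a,q)$-coordinate goes once around $S^1$ during $\phi^{-1}(q)$ and is $1$ at other times. All its other coordinates are $1$. Let $\gamma_a$ be this path followed by $a^-$. Then $[\gamma_a]\notin H$, and all the classes $[\gamma_a]$ lie in one coset of $H$.

No member of $\mca$ lies in every neighborhood of $x$, so each neighborhood $U$ of $x$ contains infinitely many members of $\mca$. A basic neighborhood $U\times O$ restricts only finitely many circle coordinates, and hence contains some $\gamma_a$. Apply Corollary \ref{obstruction}.
\end{proof}

Combining these lemmas, we obtain the answer to the Range Question.

\begin{theorem}\label{main}
For any space $X$, the following are equivalent:
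\begin{enumerate}
\item $X$ is path-Fr\'echet,
\item for every $\Sigma$-product $M$ of metric spaces and every path-connected $Y\subseteq X\times M$, the $\Delta$-coverings and the $\lpc$-coverings over $Y$ are the same maps,
\item for every Hilbert space $M$ and every path-connected $Y\subseteq X\times M$, each $\Delta$-covering subgroup of $\pi_1(Y)$ is an $\lpc$-covering subgroup.
\end{enumerate}
If $X$ is Hausdorff, they are also equivalent to:
\begin{enumerate}
\item[(4)] for every circle extension $Y$ of $X$, each $\Delta$-covering subgroup of $\pi_1(Y)$ is an $\lpc$-covering subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{product} and Theorem \ref{positive} give (1) $\Rightarrow$ (2), and (2) implies (3) and (4). Lemma \ref{tufts} gives (4) $\Rightarrow$ (1) for Hausdorff $X$.

For (3) $\Rightarrow$ (1), suppose $\mca$ accumulates at $x$ and contains no null sequence. By Lemma \ref{bouquet}, it suffices to show that $B(\mca)\setminus D$ is $\Delta$-open. Otherwise, by Lemma \ref{open}, some null sequence $(\epsilon_k)$ at a point outside $D$ has its endpoints in $D$. That point is $b$, because $D\cup\{b\}$ is closed. A path from $b$ to the middle third of $\lambda_{a,n}$ covers the first or the last third of that loop, so its projection to $X$ covers the image of $a$. Thus $(\epsilon_k)$ yields a null sequence in $\mca$, a contradiction.
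\end{proof}

\begin{remark}
By Theorem \ref{main}, the path-Fr\'echet spaces form the largest class, closed under subspaces and products with metrizable spaces, whose path-connected members satisfy the comparison theorem. By Lemma \ref{extension}, they also give the largest such class of $\Delta$-generated Hausdorff spaces that is closed under circle extensions. Some closure condition is needed in a converse of this kind, since a simply connected space has only one subgroup to realize.
\end{remark}

\begin{example}
Let $X$ be the CW wedge of arcs $\ui_m$, $m\geq0$, joined at $0$. For $m,n\geq1$, let $a_{m,n}$ run out to $1/m$ on $\ui_0$, return, and then run out to $1/n$ on $\ui_m$. These paths accumulate at the vertex. Along a null sequence we would have $m\to\infty$, and the endpoints would then form a closed set missing the vertex. So $X$ is not path-Fr\'echet. By Lemmas \ref{extension} and \ref{tufts}, attaching countably many circles to this graph already answers the Separation Question.
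\end{example}

\section{Separating the theories: $\Delta$-generated base spaces}

\subsection{A compact Fr\'echet space of weight $\aleph_1$}

\begin{theorem}\label{aronszajn}
There is a compact Hausdorff, Fr\'echet, $\Delta$-generated space of weight $\aleph_1$, all of whose separable subspaces are metrizable, that has a normal $\Delta$-covering subgroup which is not an $\lpc$-covering subgroup.
\end{theorem}

\begin{proof}
Let $T$ be an Aronszajn tree with a single root. Thus $T$ has height $\omega_1$, its levels $T_\eta$ are countable, and it has no uncountable chain. Such trees exist in ZFC \cite[Chapter II]{Kunen}. Write $t|\eta$ for the predecessor of $t$ on level $\eta$, with $t|\eta=t$ if $t$ has height at most $\eta$. Let $X\subseteq\ui^T$ consist of the non-decreasing functions $f$ that vanish at the root and satisfy
\begin{equation}\label{mass}
\sum_i\bigl(f(t_i)-f(s_i)\bigr)\leq1
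\end{equation}
for every finite family of pairwise disjoint intervals $(s_i,t_i]$ of $T$. The set $X$ is compact and convex.

The sets $X_\eta=\{f\in X\mid f(t)=f(t|\eta)\text{ for all }t\}$, $\eta<\omega_1$, are compact, metrizable and increasing. They cover $X$. Otherwise some $f$ would increase across uncountably many intervals lying in disjoint ranges of levels, contrary to \eqref{mass}. So every countable subset of $X$ lies in some $X_\eta$.

\emph{$X$ is Fr\'echet.} We use the ultrafilter argument familiar from the specialization of Aronszajn trees \cite{Kunen}. Let $A\subseteq X$ and $f\in\overline A$, with $f\in X_{\eta_0}$. For each $\eta\geq\eta_0$, choose $f_{\eta,n}\in A$ converging to $f$, as $n\to\infty$, at every node of height at most $\eta$. It suffices to show that $f$ is in the closure of one of the countable sets
\[
A_\delta=\{f_{\eta,n}\mid\eta_0\leq\eta<\delta,\ n\in\bbn\}.
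\]
Suppose not. Then there are $k,m\in\bbn$, an uncountable $S\subseteq\omega_1$, and sets $F_\delta=\{s_1^\delta,\dots,s_k^\delta\}\subseteq T$ for $\delta\in S$, such that every $g\in A_\delta$ has $|g(s)-f(s)|>2/m$ for some $s\in F_\delta$.

Let $\mathcal U$ be an ultrafilter on $S$ with no countable members. For each $i$, the nodes $t$ with $\{\delta\mid t\leq s_i^\delta\}\in\mathcal U$ form a chain, which is countable. Choose $\eta\geq\eta_0$ above the heights of all nodes in these $k$ chains. For each $t\in T_\eta$, the set of $\delta$ such that $t$ lies below a member of $F_\delta$ is not in $\mathcal U$. We can therefore choose $\delta_1,\dots,\delta_m>\eta$ successively so that no node of $T_\eta$ lies below members of two of the sets $F_{\delta_l}$.

For large $n$, the function $g=f_{\eta,n}$ satisfies $|g(s|\eta)-f(s|\eta)|<1/m$ for all $s\in\bigcup_l F_{\delta_l}$. Since $g\in A_{\delta_l}$ and $f(s)=f(s|\eta)$, there is $s_l\in F_{\delta_l}$ with $g(s_l)-g(s_l|\eta)>1/m$. The $m$ intervals $(s_l|\eta,s_l]$ are disjoint, contrary to \eqref{mass}.

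\emph{$X$ is $\Delta$-generated.} If $f_n\to f$, the segments from $f$ to $f_n$ form a null sequence. By Lemma \ref{open}, $\Delta$-open sets are sequentially open, and hence open.

\emph{$X$ is not path-Fr\'echet.} For a node $t$ other than the root, the indicator function $u_t$ of $\{s\mid s\geq t\}$ belongs to $X$. For $0<\alpha<\omega_1$, each coordinate is non-zero on at most one $u_t$ with $t\in T_\alpha$. So there is a loop $a_\alpha$ at $0$ that runs out and back along each segment $[0,u_t]$, $t\in T_\alpha$. Any finite set of coordinates vanishes on $a_\alpha$ for large $\alpha$, so these loops accumulate at $0$. Given $\alpha_1,\alpha_2,\dots$, choose a node $s$ of height greater than all of them. The $s$-coordinate takes the value $1$ on every $a_{\alpha_n}$, so this sequence is not null.

Apply Lemma \ref{tufts} to $\{a_\alpha\}$. The resulting space $Y$ is compact Hausdorff, Fr\'echet and $\Delta$-generated by Lemma \ref{extension}. Its weight is at most $\aleph_1$, and it is not first countable by Theorem \ref{positive}. Every countable subset of $Y$ lies in a compact metrizable set $X_\eta\times\bbh_{J'}$ with $J'$ countable.
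\end{proof}

\subsection{Prescribed fundamental groups}

\begin{theorem}\label{groups}
Let $N$ be a normal subgroup of a group $G$. There is a $\Delta$-generated Hausdorff space with fundamental group $G$ for which every subgroup is a $\Delta$-covering subgroup, while the $\lpc$-covering subgroups are exactly those containing $N$.
\end{theorem}

\begin{proof}
Let $B$ be a union of circles $C_j$, $j\in G\times\bbn\times\bbn$, that have only a point $b$ in common. Parametrize $C_j$ by a loop $\ell_j$ at $b$, and put $L_j=\ell_j([0,1/2])$ and $R_j=\ell_j([1/2,1])$. Declare $U\subseteq B$ open if it is open in each circle and if, when $b\in U$, the following hold for each $g\in N$:
\begin{enumerate}
\item[(L)] for every $m$, we have $L_{g,m,n}\subseteq U$ for all but finitely many $n$;
\item[(R)] for all but finitely many $m$, we have $R_{g,m,n}\subseteq U$ for every $n$.
\end{enumerate}
Each $C_j\setminus\{b\}$ is open and its compact subsets are closed, so $B$ is Hausdorff. By (L) and (R), every neighborhood of $b$ contains some circle $C_{g,m,n}$ for each $g\in N$.

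For $g\in N$, the arcs $L_{g,m,n}$ with $m$ fixed converge to $b$. So do the arcs $R_{g,m_k,n_k}$ whenever $m_k\to\infty$. By Lemma \ref{open}, a $\Delta$-open set containing $b$ satisfies (L) and (R). Hence $B$ is $\Delta$-generated.

No sequence of whole circles $C_{j_k}$ converges to $b$. To see this, write $j_k=(g_k,m_k,n_k)$ and pass to a subsequence in which each of $g_k$, $m_k$, $n_k$ is constant or injective. If $g_k$ and $m_k$ are both constant, the set $\{\ell_{j_k}(3/4)\}$ is closed. In all other cases the set $\{\ell_{j_k}(1/4)\}$ is closed.

Let $\delta$ be a loop at $b$ and $U$ a neighborhood of $b$. By compactness, $\delta$ leaves $U$ in only finitely many circles. So the image of $\delta$ contains only finitely many whole circles; let $B_0$ be their union together with $b$. Collapsing $B_0$ shows that the rest of the image, together with $b$, is a Peano continuum. It contains no simple closed curve, so it is a dendrite and contracts to $b$. Thus $\delta$ is homotopic to a loop in $B_0$. Since $B$ retracts onto each finite union of its circles, $\pi_1(B,b)$ is free on the $[\ell_j]$. Moreover, the loops of a null sequence at $b$ eventually contain no whole circle, so they are eventually null-homotopic. The same is true at other points, where $B$ is locally an arc.

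Form $X$ by attaching $2$-cells to $B$ to kill the kernel of the homomorphism $\pi_1(B,b)\to G$, $[\ell_{g,m,n}]\mapsto g$. Then $X$ is Hausdorff and $\Delta$-generated, and $\pi_1(X,b)=G$. The complement of the centers of the cells is an open set that deformation retracts onto $B$. Hence every null sequence of loops in $X$ is eventually null-homotopic. Corollary \ref{criterion}, applied to the subgroups $1\leq G$, shows that every subgroup is a $\Delta$-covering subgroup.

Every element of $N$ has a representative in every neighborhood of $b$. By Corollary \ref{obstruction}, every $\lpc$-covering subgroup contains $N$. Conversely, collapsing the circles $C_{g,m,n}$ with $g\in N$ maps $X$ continuously to a CW complex and induces $G\to G/N$. So every subgroup containing $N$ is an $\lpc$-covering subgroup.
\end{proof}

\subsection{A compact space with a universal $\Delta$-covering}

\begin{theorem}\label{compact}
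There is a compact Hausdorff $\Delta$-generated space that has a universal $\Delta$-covering and no universal $\lpc$-covering.
\end{theorem}

The space is a cylinder accumulating on a convex set, to which we add a sequence of shrinking arcs. Adding arcs in this way, and cutting them out of a homotopy as in Lemma \ref{essential}, follows \cite{CMRZZ}. The non-crossing pairings in Lemma \ref{pairing} are those used by Cannon and Conner \cite{CC}.

Let $\Psi=\bbn\cup\mathcal M$ be the Isbell--Mr\'owka space of an infinite maximal almost disjoint family $\mathcal M$. The points of $\bbn=\{1,2,\dots\}$ are isolated, and each $A\in\mathcal M$ compactifies the set $A\subseteq\bbn$. The space $\Psi$ is locally compact and non-compact. The subset $\bbn$ is dense, and every sequence in $\bbn$ has a subsequence that converges in $\Psi$.

Let $Q\subseteq C_0(\Psi)^*$ be the set of positive measures $y$ of mass $\|y\|\leq1$, with the weak$^*$ topology. It is compact and convex, and is homeomorphic to the space of probability measures on the one-point compactification of $\Psi$. Mart\'inez-Cervantes \cite{MC} proved that the dual ball of $C(K)$ is weak$^*$-sequential whenever $K$ is a scattered compact space of countable height. Hence $Q$ is sequential.

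Let $\sigma:[1,\infty)\to Q$ send $n\in\bbn$ to the point mass at $n$, and be linear in between. Then:
\begin{enumerate}
\item[(Q1)] each neighborhood of $0$ contains the segment $[0,\sigma(n)]$ for infinitely many $n$;
\item[(Q2)] if $r_k\in\ui$ and $r_k\sigma(s_k)\to y$, then $r_k\to\|y\|$;
\item[(Q3)] $\sigma(s)$ has no limit as $s\to\infty$.
\end{enumerate}
Indeed, (Q1) holds because each compact subset of $\Psi$ omits infinitely many integers. Every sequence $\sigma(s_k)$ has a subsequence converging to a measure of mass one, which gives (Q2). Together they imply (Q3).

Let $S=(\bbr/2\bbz)\times[1,\infty)$, with coordinates $(\theta,s)$, and let $|\theta|\in\ui$ be the distance from $\theta$ to $0$. The map $h(\theta,s)=|\theta|\sigma(s)$ is Lipschitz for the norm. Choose a closed discrete set $Z\subseteq S$ whose distance from $(\theta,s)$ tends to $0$ uniformly as $s\to\infty$. Form $\Gamma$ by attaching a copy of $[0,1)$ to $S$ at each point of $Z$, and extend $h$ to be constant on each copy. Let $\Gamma\cup\{\infty\}$ be the one-point compactification of $\Gamma$, which is metrizable. Put
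\[
X=\{(v,h(v))\mid v\in\Gamma\}\cup(\{\infty\}\times Q)\subseteq(\Gamma\cup\{\infty\})\times Q .
\]
We write $X=\Gamma\cup Q$, $W=S\cup Q$, and $x=0\in Q$. The interval attached at $z\in Z$ closes up to an arc from $z$ to $h(z)\in Q$, which we call a \emph{rung}. The set $X\setminus W$ is the disjoint union of the open rungs. Fix an enumeration of the rungs.

\begin{lemma}\label{generated}
$X$ is compact Hausdorff and $\Delta$-generated.
\end{lemma}

\begin{proof}
The space $X$ is path-connected, and it is closed in the product of $Q$ with a compact metrizable space. So it is compact Hausdorff and sequential. By Lemma \ref{open}, it suffices to show that whenever $y_k\to y$, the points $y_k$ are the endpoints of a null sequence at $y$. This is clear if $y\in\Gamma$.

Let $y\in Q$. If $y_k\in S$, move from $y_k$ to a nearest point of $Z$. Once on a rung, follow it to $Q$. Once in $Q$, follow a segment to $y$. The first step changes $h$ by amounts tending to $0$ in norm, and the second does not change $h$. So these paths converge to $y$.
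\end{proof}

Extend $\theta$ to a function on $W$ by setting $\theta=0$ on $Q$.

\begin{lemma}\label{angle}
Let $\alpha$ be a path in $W$. If $\alpha(t)\in Q$ and $t$ is in the closure of $\alpha^{-1}(S)$, then $\alpha(t)=x$. Moreover, $\theta\circ\alpha$ is continuous.
\end{lemma}

\begin{proof}
First let $t$ be an endpoint of a component of $\alpha^{-1}(S)$, and let $y=\alpha(t)\in Q$. As we approach $t$ within that component, $s$ tends continuously to $\infty$ and $|\theta|\sigma(s)\to y$. By (Q2), $|\theta|\to\|y\|$. If $y\neq0$, then $\sigma(s)\to y/\|y\|$, contrary to (Q3). So $\alpha(t)=x$. Every other $t$ in the statement is a limit of such endpoints. Finally, (Q2) shows that $\theta\to0$ along any sequence in $S$ converging to $x$.
\end{proof}

\begin{lemma}\label{essential}
The circle $s=1$ of $S$ is not null-homotopic in $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{angle}, $\theta\circ f$ is continuous for every map $f:D^2\to W$. So the circle is essential in $W$. It therefore suffices to replace any map $f:D^2\to X$ with $f(S^1)\subseteq W$ by a map into $W$ with the same boundary values.

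Remove the first $n$ open rungs from $X$, take the preimage under $f$, and let $F_n$ be its component containing $S^1$. The continuum $F=\bigcap_nF_n$ is mapped into $W$. Let $O$ be a component of $D^2\setminus F$, and fix $u\in O$. For large $n$, let $O_n$ be the component of $D^2\setminus F_n$ containing $u$. The sets $O_n$ increase to $O$.

The boundary of $O_n$ is connected, since $O_n$ is a complementary domain of a plane continuum. It is mapped into the finite set of endpoints of the first $n$ rungs, since any other point of $F_n$ is interior to $F_n$. So $f(\partial O_n)$ is a single point $w_n$. Each disk about a point $v\in\partial O$ meets $\partial O_n$ for all large $n$, so $w_n\to f(v)$. Thus $f$ is constant on $\partial O$.

Redefine $f$ on each $O$ to be this constant. The new map has image in $W$. It is continuous at $v\in F$ because a segment from $v$ to a point of $O$ meets $\partial O$.
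\end{proof}

Call a loop $\omega$ in $W$ \emph{thin} if $\theta\circ\omega$ is not surjective. We choose a null-homotopy of each thin loop in $W$, called its \emph{filling}, as follows.
\begin{enumerate}
\item[(a)] If $\omega$ lies in $Q$, contract it linearly to one of its points.
\item[(b)] If $\omega$ lies in $S$, contract it within the rectangle formed by its $\theta$-range and its $s$-range.
\item[(c)] Otherwise $\omega$ passes through $x$. Lift $\theta\circ\omega$ to a real function $\varphi$ that vanishes wherever $\omega$ is in $Q$. At time $\tau\in(0,1]$, replace the points $y\in Q$ of $\omega$ by $\tau y$ and the points $(\varphi,s)\in S$ by $(\tau\varphi,s/\tau)$. At time $0$, use the constant loop at $x$.
\end{enumerate}
The homotopy in (c) is continuous by Lemma \ref{angle}, since points of $S$ with $\theta\to0$ and $s\to\infty$ converge to $x$.

\begin{lemma}\label{fillings}
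If loops $\omega_k$ in $W$ converge to a point $y$, then they are eventually thin and their fillings converge to $y$.
\end{lemma}

\begin{proof}
This is clear if $y\in S$. Let $y\in Q$. We may assume that all the loops lie in $Q$, or all lie in $S$, or all meet both. The first case follows from local convexity. In the other cases, $s\to\infty$ and, by (Q2), $|\theta|\to\|y\|$ uniformly on the parts of the loops in $S$.

If the loops lie in $S$, their $\theta$-ranges are therefore arcs whose lengths tend to $0$. Each point $(\theta,s)$ of the rectangle in (b) has the same $s$-coordinate as a point $(\theta',s)$ of $\omega_k$, and $\|h(\theta,s)-h(\theta',s)\|\leq|\theta-\theta'|$. So the rectangles converge to $y$. If the loops meet both sets, they pass through $x$, so $y=x$. Then $\varphi\to0$ uniformly, and the homotopies in (c) converge to $x$.
\end{proof}

Collapsing the complement of the first $n$ open rungs maps $X$ onto a wedge of $n$ circles. Let $K\leq\pi_1(X,x)$ be the intersection of the induced kernels. It is a normal $\Delta$-covering subgroup.

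\begin{lemma}\label{pairing}
Let $\delta:S^1\to X$ be a loop in $K$. If every loop in $W\cap\delta(S^1)$ is thin, then $\delta$ is null-homotopic.
\end{lemma}

\begin{proof}
We may assume that $\delta$ meets $W$. Straighten each excursion of $\delta$ into an open rung, within its own image, to a constant path or a linear traversal of the rung. Each rung is traversed finitely many times. For every $n$, the traversals of the first $n$ rungs spell a trivial word in a free group. So they can be matched in inverse pairs without crossings. Such a matching for $n+1$ restricts to one for $n$. By K\"onig's lemma, all the traversals can be matched in this way at once.

For each matched pair of intervals of $S^1$, join by a chord each pair of corresponding points, which have the same image under $\delta$. The chords between interior points fill a relatively open band in $D^2$. Let $\mathcal L$ be the closure of the set of all these chords and all one-point chords, and let $\Lambda$ be the union of the members of $\mathcal L$. Members of $\mathcal L$ do not cross, and $\delta$ agrees at the two ends of each. So $\delta$ extends to a map $f$ on the compact set $\Lambda$ that is constant on each chord. Only the open bands are mapped outside $W$.

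Let $O$ be a component of $D^2\setminus\Lambda$. Its closure is the convex hull of $E_O=\overline O\cap S^1$, and its sides belong to $\mathcal L$. Since $\partial O$ misses the open bands, $f|_{\partial O}$ is a loop in $W$ with image $\delta(E_O)$. This loop is thin. Extend $f$ over $O$ by its filling.

To check continuity, it suffices to consider $u_k\to u\in\Lambda$ with the $u_k$ in distinct components $O_k$, and to show that $f(u_k)\to f(u)$ along a subsequence. We may assume that $E_{O_k}$ converges to a set $E$ in the Hausdorff metric. The areas of the $O_k$ tend to $0$, so $E$ has at most two points. If it has two, a sequence of sides of the $O_k$ converges to the chord between them, so $\delta$ agrees on them. In either case the loops $f|_{\partial O_k}$ converge to a single point $y$. The segment from $u$ to $u_k$ meets $\partial O_k$, so $y=f(u)$. By Lemma \ref{fillings}, $f(u_k)\to y$.
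\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $(\delta_n)$ be a null sequence of loops in $K$. By Lemma \ref{fillings}, for large $n$ every loop in $W$ that lies in the image of $\delta_n$ is thin. By Lemma \ref{pairing}, $\delta_n$ is then null-homotopic. Corollary \ref{criterion} shows that the trivial subgroup is a $\Delta$-covering subgroup.

The ray $\theta=0$ of $S$ converges to $x$. Let $\gamma_n$ run from $x$ along this ray to $(0,n)$, go once around the circle $s=n$, and return along the ray. These loops are homotopic to one another, and they are essential by Lemma \ref{essential}. Their first coordinates converge to $\infty$, and the $Q$-coordinate of $\gamma_n$ lies in $[0,\sigma(n)]$. By (Q1), every neighborhood of $x$ contains some $\gamma_n$. By Corollary \ref{obstruction}, the trivial subgroup is not an $\lpc$-covering subgroup.
\end{proof}

\begin{remark}
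Theorem \ref{groups} gives separating subgroups of finite index, and Theorems \ref{aronszajn} and \ref{compact} give compact examples. We do not know whether a compact Hausdorff $\Delta$-generated space can have a $\Delta$-covering subgroup of finite index that is not an $\lpc$-covering subgroup.
\end{remark}

\section{No smaller category suffices: $\lpc$-coverings}

Over a path-Fr\'echet space, the disk alone determines the $\lpc$-theory. Over arbitrary spaces, no class with a smaller hull does.

\begin{theorem}\label{rigid}
Let $\mcc\subseteq\lpc$ contain $D^2$. If every $\hull$-covering subgroup for every Hausdorff space is an $\lpc$-covering subgroup, then $\hull=\lpc$.
\end{theorem}

\begin{proof}
Suppose $X\in\lpc\setminus\hull$. Choose a $\mcc$-open set $V\subseteq X$ and a point $x\in V$ that is not interior to $V$. By local path-connectedness, the family $\mca$ of paths from $x$ to $X\setminus V$ accumulates at $x$. In $B(\mca)$, the set $D$ is the intersection of the closed set $D\cup\{b\}$ with the preimage of $X\setminus V$. So its complement is $\mcc$-open, and Lemma \ref{bouquet} gives a contradiction.
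\end{proof}

Following \cite{BF}, a \emph{closure pair} $(T,g)$ consists of a subgroup $T$ and an element $g$ of the fundamental group of a based path-connected test space $\mathbb T$. A subgroup $H\leq\pix$ is \emph{$(T,g)$-closed} if every based map $f:\mathbb T\to X$ with $f_*(T)\subseteq H$ has $f_*(g)\in H$. For metrizable $X$, a single closure pair characterizes the $\lpc$-covering subgroups \cite{BF}.

\begin{corollary}
There is no set of closure pairs such that, for every Hausdorff space, the $\lpc$-covering subgroups are exactly the subgroups closed under all the pairs.
\end{corollary}

\begin{proof}
Suppose there is such a set. Let $\mcc$ consist of its test spaces and $D^2$, and let $\kappa$ bound their cardinalities. Let $X$ be a wedge of $\kappa^+$ arcs. Declare a set open if it is open in each arc and, in case it contains the vertex, contains all but at most $\kappa$ of the arcs. The family $\mca$ of arcs accumulates at the vertex. Any set of at most $\kappa$ free endpoints is closed, so the complement of the set of all free endpoints is $\mcc$-open. As in the proof of Theorem \ref{rigid}, $B(\mca)\setminus D$ is $\mcc$-open.

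By Lemma \ref{bouquet}, $\rho\circ f$ is continuous for every map $f$ from a test space to $B(\mca)$. The subgroup $2\bbz\leq\pi_1(S^1)$ is a covering subgroup, so it is closed under all the pairs. Hence so is the subgroup $H$ of Lemma \ref{bouquet}. But $H$ is not an $\lpc$-covering subgroup.
\end{proof}

\end{document}
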